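\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\pf}{{\bf Proof.\,\,}}
\newcommand{\eop}{\quad $\Box$\par\vspace{2ex}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Alternating sign matrices with any number of $-1$'s\\ under vertical reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bijection from alternating sign matrices to descending plane partitions that sends vertical reflection to duality, with no restriction on the number of $-1$'s. It preserves the three parameters of Mills, Robbins and Rumsey and the fourth parameter of Behrend, Di Francesco and Zinn-Justin. In particular, it matches vertically symmetric matrices with self-dual descending plane partitions. The construction combines explicit cancellations through the involution principle and uses no known enumeration. We also extend Lalonde's encoding by mixed configurations to all alternating sign matrices, and show that signs are needed as soon as there are two $-1$'s.
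\end{abstract}

\section{Alternating sign matrices and descending plane partitions}

Let $n\geq 2$. We write $\mathcal{A}_n$ for the set of {\em alternating sign matrices} of order $n$: the $n\times n$ matrices $A=(a_{ij})$ in which the non-zero entries of every row and every column read $1,-1,\ldots,-1,1$. We consider four parameters:
\begin{itemize}
\item $r(A)$ counts the $0$'s to the left of the $1$ in the first row;
\item $r'(A)$ counts the $0$'s to the right of the $1$ in the last row;
\item $s(A)$ counts the $-1$'s;
\item $i(A)=\sum_{k>i,\,\ell<j}a_{ij}a_{k\ell}$ counts the inversions.
\end{itemize}
Reversing every row of $A$ gives its {\em vertical reflection} $\overline{A}$. We have (see~\cite{MRR})
\begin{equation}\label{refl}
\begin{aligned}
r(A)+r(\overline{A})&=n-1, & s(\overline{A})&=s(A),\\
r'(A)+r'(\overline{A})&=n-1, &\qquad i(A)+i(\overline{A})&=\tbinom{n}{2}+s(A).
\end{aligned}
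\end{equation}

A {\em descending plane partition} $D$ of order $n$ consists of $T\geq0$ rows, of lengths $\lambda_1>\cdots>\lambda_T>0$. Row $t$ is a sequence of positive {\em parts} $d_{t,1}\geq\cdots\geq d_{t,\lambda_t}$. With $\lambda_0=n$, we require $\lambda_t<d_{t,1}\leq\lambda_{t-1}$ and $d_{t+1,a}<d_{t,a+1}$. The part $d_{t,a}$ is {\em special} if $d_{t,a}<a$. On the set $\mathcal{D}_n$ of these objects:
\begin{itemize}
\item $r(D)$ counts the parts equal to $n$;
\item $r'(D)$ counts the parts equal to $n-1$ and the rows of length $n-1$;
\item $s(D)$ counts the special parts;
\item $i(D)$ counts all the parts.
\end{itemize}
Mills, Robbins and Rumsey~\cite{MRR} defined an involution $D\mapsto\overline{D}$ on $\mathcal{D}_n$, their antiautomorphism, as the counterpart of vertical reflection. We call it {\em duality} and describe it in section~\ref{dual}.

\vspace{2ex}

They also conjectured that $(r,s,i)$ has the same distribution on $\mathcal{A}_n$ and on $\mathcal{D}_n$. Behrend, Di Francesco and Zinn-Justin proved this with determinants~\cite{BDZ1}, and later added $r'$ (see~\cite{BDZ2}). Direct bijections exist for $s=0$ (see~\cite{La3,St,Fu}). For $s=1$, Lalonde~\cite{La3} gave a bijection onto certain ``mixed configurations'' of paths that preserves $r$ and $i$ and sends reflection to paths duality. The passage from there to descending plane partitions is algebraic~\cite{La1}.

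For unrestricted $s$, Fischer and Konvalinka~\cite{FK1,FK2} used signed sets to construct a bijection $\mathcal{D}_{n-1}\times\mathcal{A}_n\to\mathcal{A}_{n-1}\times\mathcal{D}_n$ that keeps track of $r$. A recent preprint of Schlosser~\cite{Sc} presents a local map $\mathcal{A}_n\to\mathcal{D}_n$ for the parameters $(r,s,i)$. The results announced there concern neither $r'$ nor reflection, and we do not use them. The fixed points of the two involutions are known to be equinumerous. Fischer and H\"ongesberg~\cite{FH}, who treat them in terms of rhombus tilings, point out that no bijection between them had been constructed.

In this paper we construct a bijection $\Theta:\mathcal{A}_n\to\mathcal{D}_n$ such that
$$(r,r',s,i)(\Theta(A))=(r,r',s,i)(A)\qquad\mbox{and}\qquad\Theta(\overline{A})=\overline{\Theta(A)}$$
for all $A\in\mathcal{A}_n$ (theorem~\ref{main}). It is built from a bijection $\Phi$ that preserves the four parameters (theorem~\ref{phi}) and a bijection $\Psi$ between the fixed points (theorem~\ref{psi}). Since no enumeration is assumed, this also gives a bijective proof of the equidistribution theorems of~\cite{BDZ1,BDZ2}. Like the bijection of~\cite{FK2}, and unlike that of~\cite{La3}, ours relies on the involution principle. We do not obtain a sign-free description, nor a polynomial bound on the number of steps.

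\section{Signed sets}\label{signed}

A {\em signed set} is a finite set whose elements, called {\em terms}, have weights of the form $\pm$(Laurent monomial). We write $S+T$ for the disjoint union, $ST$ for the product, $-S$ for $S$ with opposite weights, and $0$ for the empty set. An algebraic expression stands for the signed set obtained by expanding it {\em without collecting terms}. An equality of signed sets means that they differ by an evident relabelling.

\begin{dfn}{\bf (Sijection, after~\cite{FK1})}
A sijection $S\simeq T$ is a perfect matching of $S-T$ in which matched terms have opposite weights.
\end{dfn}

Sijections $S\simeq T$ and $T\simeq U$ are composed by the involution principle~\cite{GM}: from a term of $S-U$, follow the two matchings alternately through $T$ until another term of $S-U$ is reached. If $S$ and $U$ have no negative weight, a sijection $S\simeq U$ is a weight-preserving bijection. Sijections are applied to sums summand by summand, and to products one factor at a time from the left.

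Below, every $\simeq$ denotes a specific sijection. It is either described on the spot or assembled from the following rules.
\begin{enumerate}
\item[(C1)] A term cancels its negative copy, as in a telescoping sum. We also use a few polynomial identities with a fixed number of terms. For each of them, a pairing of the terms is chosen once and for all.
\item[(C2)] A determinant with two equal rows or columns cancels, by exchanging them. Hence we may add a multiple of one column to another.
\item[(C3)] In a determinant of lattice paths, the intersecting families cancel: exchange the tails of the first two paths through the lexicographically first shared vertex~\cite{GV}.
\end{enumerate}

A {\em functional} is a sequence $f=(f(e))_{e\in\mathbb{Z}}$ of signed sets. If the weights of $F$ involve the variable $x$, we obtain $f[F]$ by replacing each $x^e$ with $f(e)$. Likewise, for $\mathbf{f}=|f_1,\ldots,f_m|$, we obtain $\mathbf{f}[F]$ by replacing each $x_1^{e_1}\cdots x_m^{e_m}$ with $\det(f_b(e_a))_{a,b}$. Sijections for $F$, or for the sets $f_b(e)$, carry over to $\mathbf{f}[F]$. There is one more rule.
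\begin{enumerate}
\item[(C4)] If exchanging $x_i$ and $x_j$ acts on the terms of $F$ by an involution, then $\mathbf{f}[F]\simeq0$. Apply the involution and exchange rows $i$ and $j$.
\end{enumerate}

Let $T=(t_1,\ldots,t_j)$ be a non-empty list of monomials and $e\in\mathbb{Z}$. The terms of $h_e(T)$ are the $(a_1,\ldots,a_j)\in\mathbb{Z}^j$ of sum $e$ whose coordinates are all non-negative or all negative. The weight is $\prod t_i^{a_i}$ in the first case and $(-1)^{j-1}\prod t_i^{a_i}$ in the second. Thus the order of $T$ is immaterial, $h_e(t)=t^e$, and $h_e(T)$ is empty for $-j<e<0$. We put $h_e(\emptyset)=0$, write $\langle T\rangle$ for the functional $(h_e(T))_e$, and write $1^j$ for a list of $j$ ones.

\begin{lem}\label{diff}
We have $h_e(T,t)-t\,h_{e-1}(T,t)\simeq h_e(T)$. Consequently,
$$\langle T,t\rangle[(1-t/x)F]\simeq\langle T\rangle[F].$$
\end{lem}

\pf This is clear if $T$ is empty. Otherwise, add $1$ to the last coordinate of each term of $t\,h_{e-1}(T,t)$, and cancel the tuples that now occur twice. The tuples that remain are those with last coordinate $0$. They come from the first set if $e\geq0$ and from the second if $e<0$. In both cases they form $h_e(T)$, with the correct sign. \eop

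Throughout, we use the abbreviations
$$\eta=x-1,\qquad \xi=x^{-1}-1,\qquad \zeta=-\xi=1-x^{-1},$$
so that $\eta=x\zeta$. A subscript $j$ means that $x$ is replaced by $x_j$.

\section{From monotone triangles to a determinant}

We regard $\mathcal{A}_n$ and $\mathcal{D}_n$ as signed sets, with the positive weight
$$u^{\,i-s}\,v^{\binom{n}{2}-i}\,y^{s}\,z_1^{\,r}\,z_2^{\,r'}.$$

A {\em monotone triangle} has strictly increasing rows of lengths $1,2,\ldots$, where the row $k'$ above a row $k$ satisfies $k_j\leq k'_j\leq k_{j+1}$. We call the entry $k'_j$ {\em left} if it equals $k_j$, {\em right} if it equals $k_{j+1}$, and {\em special} otherwise.

Number the columns of $A\in\mathcal{A}_n$ from $0$ to $n-1$, and list in row $m$ the columns whose first $m$ entries add up to $1$. This is the usual bijection from $\mathcal{A}_n$ to the monotone triangles with bottom row $(0,1,\ldots,n-1)$. The top entry is $r(A)$, and the special entries correspond to the $-1$'s. Moreover,
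$$i(A)=\sum_{m,q}\Bigl(\sum_{m'<m}a_{m'q}\Bigr)\Bigl(\sum_{q'<q}a_{mq'}\Bigr).$$
The summand is $1$ if $q$ is an entry $k'_j>k_j$ of row $m-1$, and $0$ otherwise. So $u$, $v$ and $y$ count the right, left and special entries respectively.

\vspace{2ex}

Put
$$\theta(a,b)=y+v(a^{-1}-1)+u(b-1),\qquad \Pi_m=\prod_{1\leq i<j\leq m}\theta(x_i,x_j).$$
Fix monomials $t_1,t_2,\ldots$ and, for $k=(k_1<\cdots<k_m)$, define
$$\alpha(k)=\bigl|\langle t_m\rangle,\langle t_{m-1},t_m\rangle,\ldots,\langle t_1,\ldots,t_m\rangle\bigr|\Bigl[\Pi_m\prod_{j=1}^m x_j^{k_j-j+1}\Bigr].$$
In particular, $\alpha(k_1)=t_1^{k_1}$. The next lemma is a form of Fischer's operator formula~\cite{Fi}, with the weights of~\cite{AF}. Sijective proofs of that formula were given in~\cite{FK1} and, with weights, in~\cite{In}. We include a short one adapted to our notation.

\begin{lem}\label{row}
Let $m\geq2$, $t=t_m$ and $c=\theta(t,t)$. Then
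$$\alpha(k)\simeq\sum_{k'}t^{|k|-|k'|-m+1}\,(v/t)^{L}\,(ut)^{R}\,c^{S}\,\alpha(k').$$
Here $k'$ runs over the possible rows above $k$, the numbers $L$, $R$, $S$ count its left, right and special entries, and $|k|=\sum k_j$.
\end{lem}

\pf Put $e_j=k_j-j+1$, $\hat{x}_j=x_j/t$ and $\mathbf{g}=|\langle t_{m-1},t\rangle,\ldots,\langle t_1,\ldots,t_{m-1},t\rangle|$. By lemma~\ref{diff}, the right-hand side is $\simeq t^{|e|}\,\mathbf{g}[\Pi_{m-1}G]$, where
$$G=\sum_{k'}\prod_{j=1}^{m-1}\omega_j\,(1-\hat{x}_j^{-1})\,\hat{x}_j^{\,k'_j-j+1},$$
and $\omega_j$ is $v/t$, $ut$ or $c$ as $k'_j$ is left, right or special.

We first remove the condition that $k'$ be strictly increasing. Allow coincidences $k'_j=k'_{j+1}=k_{j+1}$, and let each of them be either unmarked or marked with a sign $-1$. The new terms cancel by toggling the mark on the first coincidence. Coincidences cannot overlap, since $k$ is strictly increasing. For a given set of marks, the entries not involved in a mark range independently over their intervals. The sum over such an entry $k'_j$ telescopes to $\mathsf{A}_j+\mathsf{B}_j$, where
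$$\mathsf{A}_j=\theta(t,x_j)\,\hat{x}_j^{\,e_{j+1}},\qquad \mathsf{B}_j=-\theta(x_j,t)\,\hat{x}_j^{\,e_j}.$$
A marked coincidence at $j,j+1$ contributes
$$\mathsf{C}_j=uv\,(\hat{x}_j-1)(\hat{x}_{j+1}^{-1}-1)\,(\hat{x}_j\hat{x}_{j+1})^{e_{j+1}}.$$
Hence $G$ becomes the sum over all words of length $m-1$ in $\mathsf{A}$ and $\mathsf{B}$, in which each factor $\mathsf{A}_j\mathsf{B}_{j+1}$ is replaced by $\mathsf{A}_j\mathsf{B}_{j+1}+\mathsf{C}_j$.

As polynomials, $\theta(t,x_j)=c+ut(\hat{x}_j-1)$ and $\theta(x_{j+1},t)=c+(v/t)(\hat{x}_{j+1}^{-1}-1)$. So (C1) gives
$$\mathsf{A}_j\mathsf{B}_{j+1}+\mathsf{C}_j\simeq-c\,\theta(x_{j+1},x_j)\,(\hat{x}_j\hat{x}_{j+1})^{e_{j+1}}.$$
The product of this with $\Pi_{m-1}$ is symmetric in $x_j$ and $x_{j+1}$. Thus every word containing $\mathsf{AB}$ cancels by (C4), applied at the first occurrence.

The remaining words are $\mathsf{B}_1\cdots\mathsf{B}_{q-1}\mathsf{A}_q\cdots\mathsf{A}_{m-1}$, for $1\leq q\leq m$. Multiplied by $t^{|e|}\Pi_{m-1}$, such a word is $(-1)^{q-1}\Pi_m\prod x_j^{e_j}$ with $x_q=t$ and the other variables renumbered. Applying $\mathbf{g}$ and summing over $q$, we obtain the expansion of $\alpha(k)$ along its first column. \eop

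Let $X$ and $Y$ be signed sets whose weights involve $x$. We write $h_b(X,Y)=\sum_{p+q=b}X^pY^q$, which is empty for $b=-1$. The polynomial identity behind the next lemma is the antisymmetrizer-to-determinant formula (see~\cite{AF}).

\begin{lem}\label{anti}
For any functionals $f_1,\ldots,f_m$,
$$|f_1,\ldots,f_m|\Bigl[\prod_{i<j}(Y_j-X_i)\Bigr]\simeq\det\bigl(f_a[h_{b-1}(X,Y)]\bigr)_{1\leq a,b\leq m}.$$
\end{lem}

\pf Let $\Alt F=\sum_\sigma\sgn(\sigma)F(x_{\sigma(1)},\ldots,x_{\sigma(m)})$. It suffices to construct
$$\Alt\prod_{i<j}(Y_j-X_i)\simeq\det\bigl(h_{b-1}(X_a,Y_a)\bigr),$$
and then to apply $f_a$ to the variable $x_a$ for each $a$. The case $m=1$ is trivial. Group the permutations according to $\sigma(m)=a$. By induction, the left-hand side becomes the required determinant, except that the last entry of row $a$ is $\prod_{i\neq a}(Y_a-X_i)$. Now
$$\prod_{i\neq a}(Y_a-X_i)\simeq\sum_{I\subsetneq\{1,\ldots,m\}}\Bigl(\prod_{i\in I}(-X_i)\Bigr)\,h_{m-1-|I|}(X_a,Y_a).$$
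Indeed, on the right, move the factor $X_a$ from the product into $h$ if $a\in I$. Otherwise move a factor $X_a$ from $h$ into the product, if there is one. The unmatched terms form the left-hand side. Each $I\neq\emptyset$ contributes a multiple of an earlier column, and cancels by (C2). \eop

Put $w_n=z_1$, $w_{n-1}=z_2$ and $w_a=1$ for $a\leq n-2$. Put $\varepsilon_{n-1}=z_2$ and $\varepsilon_a=1$ for $a\neq n-1$. From now on,
$$f_a=\varepsilon_a\,\langle w_1,\ldots,w_a\rangle\qquad(1\leq a\leq n).$$
If $w_1=\cdots=w_j=1$, lemma~\ref{diff} gives
\begin{equation}\label{eval}
f_a[x^e\zeta^j]\simeq\varepsilon_a\,h_e(w_{j+1},\ldots,w_a),
\end{equation}
where the list is empty if $a\leq j$.

\begin{thm}\label{det}
If $Y_j-X_i=\theta(x_i,x_j)$, then
$$\mathcal{A}_n\simeq\det\bigl(f_a[h_{b-1}(X,Y)]\bigr)_{1\leq a,b\leq n}.$$
\end{thm}

\pf Iterate lemma~\ref{row} from the row $(0,\ldots,n-1)$, with $t_1=z_1$, $t_n=z_2$ and all other $t_m=1$. For $t=1$ we have $c\simeq y$. In the step with $t=z_2$, the row $k'$ omits one value $q$, so that $L=q$, $R=n-1-q=r'$ and $S=0$. The total exponent of $z_2$ is then $-q=r'-(n-1)$. Therefore
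$$\mathcal{A}_n\simeq z_2^{\,n-1}\,\bigl|\langle z_2\rangle,\langle1,z_2\rangle,\ldots,\langle1^{n-2},z_2\rangle,\langle1^{n-2},z_2,z_1\rangle\bigr|\,[\Pi_n].$$
Two applications of lemma~\ref{diff} give
$$z_2\,h_e(1^j,z_2)\simeq h_e(1^{j+1})+(z_2-1)\,h_e(1^{j+1},z_2).$$
For $j=0,\ldots,n-3$ in turn, use this and (C2) to replace $z_2\langle1^j,z_2\rangle$ by $f_{j+1}$. The remaining factor $z_2$ is $\varepsilon_{n-1}$. We obtain $|f_1,\ldots,f_n|[\Pi_n]$, and lemma~\ref{anti} applies. \eop

\section{Encoding matrices into mixed configurations}

We work with lattice points $(p,\ell)$ and call $\ell$ the {\em level}. The steps are $\mathrm{E}=(1,0)$, $\mathrm{S}=(0,-1)$, $\mathrm{N}=(1,1)$, and a second horizontal step $\mathrm{F}=(1,0)$.

Following~\cite{La3}, a {\em mixed path} lies in the region $0\leq p<\ell\leq n$. It has a Left part, made of E- and S-steps, followed by a Right part, made of F- and N-steps. A {\em mixed configuration} consists of mixed paths $\omega_a$ from $(0,a)$ to $(\sigma(a)-1,\sigma(a))$, for $1\leq a\leq n$ and some permutation $\sigma$. The Left parts must be vertex-disjoint, and so must the Right parts. Let $\mathcal{M}_n$ be the set of these configurations, with the weight
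$$\sgn(\sigma)\,u^{\#\mathrm{E}}\,v^{\#\mathrm{F}}\,(-y)^{\#\mathrm{N}}\,z_1^{\,\#\mathrm{E}\text{ at level }n}.$$

\begin{thm}\label{mixed}
For $z_2=1$, there is a sijection $\mathcal{A}_n\simeq\mathcal{M}_n$.
\end{thm}

\pf Use theorem~\ref{det} with $X=v\zeta-y$ and $Y=u\eta$. Expanding $h_{b-1}(X,Y)$ amounts to choosing a power $(u\eta)^p$ and a word of length $b-1-p$ in the letters $v\zeta$ and $-y$. Read these letters as F and N. If there are $q$ letters F, the word is a Right part from $(p,p+q+1)$ to $(b-1,b)$. By~(\ref{eval}), $f_a$ sends $\eta^p\zeta^q=x^p\zeta^{p+q}$ to $h_p(w_{p+q+1},\ldots,w_a)$. This is the set of Left parts from $(0,a)$ to $(p,p+q+1)$, each described by the levels of its E-steps.

So the entries of the determinant are sets of mixed paths. Apply (C3) to the families whose Left parts meet. Then apply it to the remaining families whose Right parts meet; this leaves the Left parts unchanged. \eop

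{\bf Remark.\,\,} Configurations with at most one N-step are positive, in agreement with the bijection of~\cite{La3}. That bijection has no analogue onto all configurations with two N-steps. Indeed, for $n\geq6$, take
$$\omega_4=\mathrm{N}^2\mathrm{F}^3,\qquad\omega_5=\mathrm{E}^2\mathrm{F}^2,\qquad\omega_6=\mathrm{E}^3\mathrm{S}^2,$$
and $\omega_a=\mathrm{F}^{a-1}$ otherwise. Here $\sigma$ is the transposition $(4\;6)$, so the weight is negative. By theorem~\ref{mixed}, there are strictly more configurations with two N-steps than matrices with $s=2$.

\section{Encoding matrices into descending plane partitions}\label{dpp}

We use the standard encoding of $D\in\mathcal{D}_n$ by paths with steps E and S (see~\cite{BDZ1}). Row $t$ becomes the path from $(0,\lambda_{t-1})$ to $(\lambda_t,1)$ whose $a$th E-step is at level $d_{t,a}$. A last, vertical path joins $(0,\lambda_T)$ to $(0,1)$.

On the line $p=a$, path $t$ descends to level $d_{t,a+1}$, while path $t+1$ descends from level $d_{t+1,a}$ (from $\lambda_t$ if $a=0$). So the inequalities that define $D$ say precisely that the paths are disjoint. Thus $\mathcal{D}_n$ is identified with the non-intersecting families from the points $(0,\ell)$, $\ell\in\Lambda\cup\{n\}$, to the points $(p,1)$, $p\in\Lambda\cup\{0\}$. Here $\Lambda$, the set of row lengths, is any subset of $\{1,\ldots,n-1\}$.

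An E-step ending at $(p,\ell)$ is a special part if $\ell<p$, and we then give it the weight $y$. (In that case $\ell\leq n-2$.) Otherwise we give it the weight $uw_\ell$. Let $P(a,c)$ be the weighted set of paths from $(0,a)$ to $(c,1)$.

\begin{thm}\label{phi}
There is an explicit bijection $\Phi:\mathcal{A}_n\to\mathcal{D}_n$ that preserves $r$, $r'$, $s$ and $i$.
\end{thm}

\pf Use theorem~\ref{det} with $X=v\zeta$ and $Y=y+u\eta$. Write $h_c$ for $h_c(X,Y)$, and index the columns by $c=0,\ldots,n-1$. For $c=n-1,\ldots,1$ in turn, use (C2) to replace $h_c$ by
$$\phi_c=(h_c-yh_{c-1})-v(h_{c-1}-yh_{c-2})+uh_{c-1}.$$
For $j\geq0$ we have $h_j=X^j+Yh_{j-1}=Y^j+Xh_{j-1}$, and hence $h_j-yh_{j-1}\simeq X^j+u\eta h_{j-1}$. Since $v\eta=xX$ and $X-v\simeq-vx^{-1}$, it follows that
$$\phi_c\simeq(X-v)X^{c-1}+ux\,(h_{c-1}-Xh_{c-2})\simeq ux\,Y^{c-1}-v^cx^{-1}\zeta^{c-1}.$$

We now apply $f_a$. By~(\ref{eval}), it sends $x^{-1}\zeta^{c-1}$ to $\varepsilon_a h_{-1}(w_c,\ldots,w_a)$. This set is empty unless $a=c$, and then it is $\varepsilon_c/w_c=1$.

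Expanding $uxY^{c-1}$ amounts to choosing a word of length $c-1$ in the letters $y$ and $u\eta$. Read these letters as E and S. If there are $q-1$ letters S, the word is a path from $(q,q)$ to $(c,1)$, and it contributes $y^{c-q}u^qx^q\zeta^{q-1}$. By~(\ref{eval}), $f_a$ sends $u^qx^q\zeta^{q-1}$ to $\varepsilon_au^qh_q(w_q,\ldots,w_a)$, which is $\varepsilon_a$ times the set of paths from $(0,a)$ to $(q,q)$. Every path of $P(a,c)$ meets the diagonal exactly once. Since also $f_a[h_0]=\varepsilon_aP(a,0)$, we obtain
$$\mathcal{A}_n\simeq\det\bigl(\varepsilon_aP(a,c)-\delta_{ac}\,v^c\bigr)_{1\leq a\leq n,\ 0\leq c\leq n-1}.$$

Expand this determinant according to the set $\Lambda$ of columns $c\geq1$ in which the first summand is chosen. Each entry $-v^c$ lies just above the main diagonal, so its sign cancels the sign it contributes to the Laplace expansion. What is left is
$$\sum_{\Lambda}\Bigl(\prod_{c\in\{1,\ldots,n-1\}\setminus\Lambda}v^c\Bigr)\det\bigl(\varepsilon_aP(a,c)\bigr)_{a\in\Lambda\cup\{n\},\ c\in\Lambda\cup\{0\}}.$$
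Rule (C3) leaves the non-intersecting families. They preserve the order of the endpoints, so they are positive, and they form $\mathcal{D}_n$. The exponent of $v$ is $\binom{n}{2}-i(D)$, and the factors $\varepsilon_a$ contribute $z_2$ exactly when $n-1\in\Lambda$. Thus $\mathcal{A}_n\simeq\mathcal{D}_n$. Both sets are positive, so this sijection is a bijection. \eop

\section{Duality and descending plane partitions}\label{dual}

A {\em triangular configuration} of size $N$ is a non-intersecting family of paths with steps E and S in the triangle $0\leq p\leq\ell\leq N$, each running from the side $p=0$ to the side $p=\ell$. We record it in two $(0,1)$-arrays:
\begin{itemize}
\item $o_{p,\ell}=1$ iff $(p,\ell)$ lies on a path;
\item $\epsilon_{p,\ell}=1$ iff an E-step ends at $(p,\ell)$ or, for $p=0$, a path starts there.
\end{itemize}
The arrays that arise are exactly those that satisfy $o_{p,N}=\epsilon_{p,N}$ for all $p$, and
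\begin{equation}\label{flow}
o_{p,\ell}-\epsilon_{p,\ell}=o_{p,\ell+1}-\epsilon_{p+1,\ell+1}\geq0\qquad(0\leq p\leq\ell<N).
\end{equation}
Both sides of this equality indicate whether the S-step from $(p,\ell+1)$ is used.

The {\em dual} configuration is given by
$$\overline{o}_{p,\ell}=1-\epsilon_{\ell-p,\ell},\qquad\overline{\epsilon}_{p,\ell}=1-o_{\ell-p,\ell}.$$
This involution exchanges condition~(\ref{flow}) at $(p,\ell)$ with the same condition at $(\ell-p,\ell)$. It therefore reflects the S-steps within each level. The dual paths start at the levels where no original path ends, and end at the levels where no original path starts.

Now take the paths of $D\in\mathcal{D}_n$, prolong the last one to $(0,0)$, and cut them along the diagonal. Let $K\cup\{0\}$, with $K\subseteq\{1,\ldots,n-1\}$, be the set of levels of the cuts.
\begin{itemize}
\item The upper pieces form a triangular configuration $U$ of size $n$. It has starting levels $\Lambda\cup\{n\}$ and ending levels $K\cup\{0\}$.
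\item The lower pieces, read backwards and mapped by $(p,\ell)\mapsto(\ell-1,p-1)$, form a triangular configuration $L$ of size $n-2$. It has starting levels $\Lambda-1$ and ending levels $K-1$. Its S-steps are the special parts.
\end{itemize}
Conversely, every such pair $(U,L)$ comes from a unique $D$.

\begin{dfn}{\bf (Duality)}
The dual $\overline{D}$ of $D$ is the descending plane partition that corresponds to $(\overline{U},\overline{L})$. Its sets $\overline{\Lambda}$ and $\overline{K}$ are the complements of $K$ and of $\Lambda$, respectively, in $\{1,\ldots,n-1\}$.
\end{dfn}

This is Gessel--Viennot duality applied to each of the two halves. Lalonde~\cite{La2} showed that it is the antiautomorphism of~\cite{MRR}. In the rhombus tilings of Krattenthaler~\cite{Kr}, it is a reflection.

\vspace{2ex}

{\bf Example.\,\,} For $n=6$, the dual of the partition with rows $66652$, $441$, $3$ has rows $66553$, $422$. The values of $(r,r',s,i)$ are $(3,2,2,9)$ and $(2,3,2,8)$.

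\begin{lem}\label{param}
The relations~(\ref{refl}) hold with $D$ and $\overline{D}$ in place of $A$ and $\overline{A}$.
\end{lem}

\pf Duality preserves the number of S-steps of $L$, which is $s(D)$. The elements of $K$ add up to $i(D)-s(D)$, and those of its complement add up to $i(\overline{D})$. This gives the relation for $i$.

Let $E_\ell$ and $S_\ell$ count the E-steps and S-steps of $U$ that start at level $\ell$. The number $\overline{E}_\ell$ of E-steps of $\overline{U}$ at that level equals the number of points $(p,\ell)$, $p<\ell$, not visited by $U$. Hence $E_\ell+\overline{E}_\ell+S_\ell=\ell$. The relations for $r$ and $r'$ now follow from $S_n=1$ and
$$S_{n-1}=1+[n-1\in\Lambda]-[n-1\in K]=[n-1\in\Lambda]+[n-1\in\overline{\Lambda}],$$
where a bracket is $1$ if its condition holds and $0$ otherwise. \eop

\begin{lem}\label{half}
If $n$ is even, no $D\in\mathcal{D}_n$ is self-dual. If $n=2m+1$, the self-dual $D$ are in bijection with the non-intersecting families of paths with steps E and S that join $(j,2j)$ to $(2j-1,j)$, for $1\leq j\leq m$. If the family has $q$ E-steps that end strictly below the diagonal, then $s(D)=m+2q$.
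\end{lem}

\pf In a self-dual triangular configuration we have $o_{j,2j}=1-\epsilon_{j,2j}$. This forces $o_{j,2j}=1$ and $\epsilon_{j,2j}=0$, so each point $(j,2j)$ is entered by an S-step. In particular, the size $N$ is odd. The paths can enter the half $\ell\leq2p$ only through these {\em central} S-steps, because each of the other steps into that half would share a vertex with one of them. Hence this half carries a non-intersecting family from the points $(j,2j)$, $0\leq2j<N$, to the diagonal.

Conversely, such a family defines $o$ and $\epsilon$ for $\ell\leq2p$, and self-duality defines the remaining entries. Condition~(\ref{flow}) holds for $\ell<2p$, and therefore for $\ell>2p$. For $\ell=2p$, both of its sides equal $1$. The condition at level $N$ holds because the family does not visit that level. So we obtain a unique self-dual configuration. Its S-steps are the $(N+1)/2$ central ones, those of the family, and the mirror images of the latter.

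Apply this to $U$ and to $L$, and discard the trivial path of $U$ at $(0,0)$. In a self-dual configuration the starting levels are the complement of the ending levels. So the only compatibility condition on the two halves is that they give the same set $K$. Gluing them along the diagonal produces the stated family, because the starting points of the half of $L$ are the images of the points $(2j-1,j)$. Finally, $L$ has $m+2q$ S-steps. \eop

\section{Symmetric matrices}

Suppose that $A=\overline{A}$. Each row has an odd number of non-zero entries. So $n=2m+1$ is odd, and the middle column, which contains no $0$, reads $1,-1,\ldots,1$. The left halves of the rows therefore have sums $0,1,0,\ldots,1,0$.

Read $A$ by columns instead of rows. Its first $m$ columns give a monotone triangle whose bottom row is, after a translation, $(0,2,\ldots,2m-2)$. Every such triangle arises from exactly one symmetric matrix. If the triangle has $q$ special entries, then $s(A)=m+2q$.

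Let $\mathcal{V}_m$ be the set of these triangles, with weight $y^q$. In this section we take $u=v=1$ and all $t_j=1$, so that $\theta(x_i,x_j)=y+\xi_i+\eta_j$. Lemma~\ref{row} gives
\begin{equation}\label{vs}
\mathcal{V}_m\simeq\mathbf{h}\Bigl[\prod_{i<j}x_j\,(y+\xi_i+\eta_j)\Bigr],\qquad\mathbf{h}=|\langle1\rangle,\langle1^2\rangle,\ldots,\langle1^m\rangle|.
\end{equation}

Lemma~\ref{anti} will apply once we multiply by $\Sigma=\prod_{i<j}(1-x_i^{-1}x_j^{-1})$, a device that comes from~\cite{FH}. To avoid dividing by $\Sigma$ afterwards, we change the functionals. Define
$$\mu_a[F]=\langle1^{2a+1}\rangle[x^{-a}F],\qquad\boldsymbol{\mu}=|\mu_0,\ldots,\mu_{m-1}|.$$

\begin{lem}\label{change}
For every $F$, we have $\mathbf{h}[F]\simeq\boldsymbol{\mu}[\Sigma F]$.
\end{lem}

\pf By lemma~\ref{diff}, $\langle1^j\rangle$ cancels every multiple of $\zeta^j$, and $\mu_a$ cancels every multiple of $\zeta^{2a+1}$. Also $\mu_a[\zeta^{2a}]\simeq1$, and $\langle1^j\rangle[\zeta^b]\simeq1$ for $b<j$. Substitute in $F$
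$$x^{-1}\simeq1-\zeta,\qquad x\simeq1+\zeta+\cdots+\zeta^{2m-2}+x\zeta^{2m-1}.$$
The multiples of any $\zeta_i^{2m-1}$ cancel on both sides, so it is enough to treat $F=\zeta_1^{b_1}\cdots\zeta_m^{b_m}$.

If two exponents are equal, both sides cancel by (C4). Otherwise we may assume $b_1<\cdots<b_m$, since permuting the variables multiplies both sides by the same sign. Write $\Sigma\simeq\prod_{i<j}(\zeta_i+\zeta_j-\zeta_i\zeta_j)$. Every monomial of this product has degree at least $\binom{m}{2}$ in the $\zeta_i$, and $\boldsymbol{\mu}$ cancels every monomial of degree greater than $m(m-1)$.

If $b_m\geq m$, then $F$ has degree greater than $\binom{m}{2}$ and the right-hand side cancels. So does the left-hand side, whose last row cancels.

If $b_j=j-1$ for all $j$, the left-hand side is a unitriangular determinant, hence $\simeq1$. On the right, only those monomials of $F\prod_{i<j}(\zeta_i+\zeta_j)$ survive whose exponents are a permutation of $0,2,\ldots,2m-2$. The exponent $2m-2$ can be reached only by choosing $\zeta_m$ in all the factors that contain it. The exponent $2m-4$ then forces the choice of $\zeta_{m-1}$ in all its remaining factors, and so on. One monomial survives, and it contributes $1$. \eop

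\begin{thm}\label{psi}
There is an explicit bijection $\Psi$ from $\{A\in\mathcal{A}_n\,|\,A=\overline{A}\}$ to $\{D\in\mathcal{D}_n\,|\,D=\overline{D}\}$ that preserves $r$, $r'$, $s$ and $i$.
\end{thm}

\pf Both sets are empty if $n$ is even, so let $n=2m+1$. By~(\ref{refl}) and lemma~\ref{param}, the value of $s$ determines the other three parameters on both sets. It is therefore enough to preserve $s$.

Put $Q(\tau)=y\tau+\tau^2$. By (C1),
$$(1-x_i^{-1}x_j^{-1})\,x_j\,(y+\xi_i+\eta_j)\simeq Q(\eta_j)-Q(\xi_i).$$
Put $g_b=h_b(Q(\xi),Q(\eta))$. Formula~(\ref{vs}) and lemmas~\ref{change} and~\ref{anti} give $\mathcal{V}_m\simeq\det(\mu_a[g_b])$. Applying (C2) from the last column to the first, we obtain
$$\mathcal{V}_m\simeq\det\bigl(\mu_a[g_b+yg_{b-1}]\bigr)_{0\leq a,b\leq m-1}.$$

We next interpret the entries. For a product of factors $\tau$, let $\partial$ be the sum over all ways of deleting one $\tau$, replacing the earlier ones by $\xi$ and the later ones by $\eta$. Thus $\partial\tau^{k+1}=H_k$, where $H_k=h_k(\xi,\eta)$. Distinguishing the factor in which the deletion occurs, we find
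$$\partial\bigl(Q(\tau)^b(1+\tau)\bigr)=Q(\xi)^b+g_{b-1}\,(y+\xi+\eta)(1+\eta)\simeq g_b+yg_{b-1}.$$
Here we used $(y+\xi+\eta)(1+\eta)\simeq y+Q(\eta)$, which holds because $\xi+\eta+\xi\eta\simeq0$.

The terms of $Q(\tau)^b$ are the words $\beta\in\{1,2\}^b$. Such a word has weight $y^{\#1}\tau^k$, where $\#1$ is its number of letters $1$ and $k$ is the sum of its letters. Hence
$$g_b+yg_{b-1}\simeq\sum_\beta y^{\#1}\,(H_{k-1}+H_k).$$

For $k\geq1$ we have $(\xi+\eta)H_{k-1}=H_k+\xi\eta H_{k-2}$. Since $\xi+\eta\simeq-\xi\eta\simeq x\zeta^2$, this gives $H_k\simeq x\zeta^2(H_{k-1}+H_{k-2})$. By lemma~\ref{diff},
$$\mu_a[H_k]\simeq\mu_{a-1}[H_{k-1}]+\mu_{a-1}[H_{k-2}]\qquad(k\geq1),$$
with $\mu_{-1}=0$. Moreover, $\mu_a[H_0]=h_{-a}(1^{2a+1})$ is $1$ for $a=0$ and empty otherwise. By induction, $\mu_a[H_k]$ is $\simeq$ the set of words in $\{1,2\}^a$ with sum $k$. Appending a letter, $\mu_a[H_{k-1}+H_k]$ is $\simeq$ the set of words $\gamma\in\{1,2\}^{a+1}$ with sum $k+1$.

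Read $\gamma$ with $1=\mathrm{S}$ and $2=\mathrm{E}$: it is a path from $(a+1,2a+2)$ to $(k+1,k+1)$. Read $\beta$ with $1=\mathrm{E}$ and $2=\mathrm{S}$: it continues this path to $(2b+1,b+1)$. So entry $(a,b)$ becomes the set of all paths between these two points, with weight $y$ for each E-step that ends strictly below the diagonal.

Now apply (C3). The paths stay in the sector between the lines $\ell=2p$ and $p=2\ell-1$, which carry their endpoints. Hence the non-intersecting families preserve the order of the endpoints and are positive. They are the families of lemma~\ref{half}. On both sides, the weight $y^q$ means that $s=m+2q$. \eop

{\bf Remark.\,\,} The last determinant has entries $\sum_k\binom{a+1}{k-a}\binom{b}{k-b}y^{2b-k}$. It belongs to a family studied in~\cite{MRR2}.

\section{Vertical reflection}

It remains to combine $\Phi$ and $\Psi$. This takes two steps.

First, let $A\neq\overline{A}$. Compute $D=\Phi(A)$ and, as long as $D$ is self-dual, replace it by $\Phi(\Psi^{-1}(D))$. The maps are injective and $A$ is not in the image of $\Psi^{-1}$, so no matrix is visited twice and the process stops. Call the result $\varphi(A)$. The process can be run backwards from any $D\neq\overline{D}$. Hence $\varphi$ is a bijection from the non-symmetric matrices to the non-self-dual partitions, and it preserves the four parameters.

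Second, the non-symmetric matrices now carry two involutions without fixed points:
$$A\mapsto\overline{A}\qquad\mbox{and}\qquad A\mapsto\varphi^{-1}\bigl(\overline{\varphi(A)}\bigr).$$
Applying them alternately to a matrix traces out a cycle of even length. Colour the matrices of each cycle alternately black and white, the lexicographically smallest one being black. Both involutions then exchange the two colours.

\begin{dfn}{\bf (The bijection $\Theta$)}
For $A\in\mathcal{A}_n$, put
$$\Theta(A)=\begin{cases}
\Psi(A)&\text{if $A=\overline{A}$,}\\
\varphi(A)&\text{if $A$ is black,}\\[2pt]
\overline{\varphi(\overline{A})}&\text{if $A$ is white.}
\end{cases}$$
\end{dfn}

\begin{thm}\label{main}
The map $\Theta$ is a bijection from $\mathcal{A}_n$ to $\mathcal{D}_n$. Moreover, for every $A\in\mathcal{A}_n$:
\begin{enumerate}
\item the parameters $r$, $r'$, $s$ and $i$ take the same values on $A$ and on $\Theta(A)$;
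\item $\Theta(\overline{A})=\overline{\Theta(A)}$.
\end{enumerate}
\end{thm}

\pf The second statement holds by construction, since reflection exchanges the colours. The second involution also exchanges the colours, so exactly one member of each pair $\{D,\overline{D}\}$ with $D\neq\overline{D}$ is the image under $\varphi$ of a black matrix. By definition of $\Theta$, the other member is the image under $\Theta$ of the reflected, white matrix. Together with theorem~\ref{psi}, this shows that $\Theta$ is bijective.

The first statement is already known for symmetric and for black matrices. It extends to white matrices by~(\ref{refl}) and lemma~\ref{param}. \eop

\end{document}
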